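\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{{\mathbb F_2}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\RFH}{\operatorname{RFH}}
\newcommand{\QH}{\operatorname{QH}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\sign}{sign}
\setlist[enumerate]{leftmargin=*,itemsep=3pt}
\title[A short proof of a brake orbit bound]{A short proof of the
multiplicity bound for brake Reeb orbits on real prequantization bundles}
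\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37J46; Secondary 53D10, 53D12, 53D40}
\keywords{Brake orbits, real prequantization bundles, Maslov index,
generating functions}

\begin{document}
\begin{abstract}
We give a short proof of a theorem of P.~Liu and Xie which, under
symmetry, nondegeneracy and index assumptions, bounds the number of
brake Reeb orbits on a real prequantization bundle from below by the
total mod-two Betti number of the real locus.
Like the original proof, ours starts from the computation of
Lagrangian Rabinowitz Floer homology by Bae, Kang and Kim.
The rest is elementary. In place of index iteration theory we apply
the discrete sine transform to one quadratic form, and no local Floer
homology is needed.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background}

This note gives a simpler proof of the main theorem of P.~Liu and
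Xie~\cite[Theorem~1.1]{LX} on the multiplicity of brake orbits.

Let $(B^{2n},\omega)$ be a closed connected integral symplectic
manifold and $\pi:Y\to B$ a prequantization $S^1$-bundle.
Its connection form $\alpha_0$ satisfies $d\alpha_0=\pi^*\omega$, and
the Reeb flow of $\alpha_0$ rotates the fibers with period $1$.
We write $\xi=\ker\alpha_0$, and $\delta$ for the rotation by half a
period. The bundle is \emph{real} if it comes with an involution $\rho$
such that $\rho^*\alpha_0=-\alpha_0$. Then $\rho$ covers an
anti-symplectic involution of $B$, whose fixed set $L$ is the
\emph{real locus}. On a fiber over $L$ the map $\rho$ is a reflection.
Hence the Legendrian $\Lambda=\Fix(\rho)$ is a double cover of $L$,
with deck transformation $\delta$.

Let $\alpha=f\alpha_0$ with $f$ smooth, positive and $\rho$-invariant,
and let $\phi^t$ be the Reeb flow of $\alpha$.
A \emph{brake orbit} is a periodic trajectory $\gamma$ for which
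$\gamma(-t)=\rho\gamma(t)$ after a shift of time.
Orbits with different images are \emph{geometrically distinct}.
Let $b_j(L)$ be the Betti numbers of $L$ over $\F$ and $b(L)$ their sum.
P.~Liu and Xie conjecture that there are always at least $b(L)$
geometrically distinct brake orbits \cite[Conjecture~1]{LX}.

For $S^{2n+1}\to\mathbb{CP}^n$ we have $b(L)=n+1$, and this is
Seifert's conjecture for star-shaped hypersurfaces in
$\mathbb C^{n+1}$. In that case one brake orbit exists by work of
Rabinowitz~\cite{Rab}, and $n+1$ exist on pinched hypersurfaces by work
of Szulkin~\cite{Szu}. On centrally symmetric strictly convex
hypersurfaces, Long, Zhang and Zhu~\cite{LZZ} found two, and C.~Liu and
Zhang found $n+1$, first for nondegenerate orbits \cite{LZa} and then in
general \cite{LZb}. J.~Kim, S.~Kim and Kwon~\cite{KKK} brought Floer
homology to the problem, following the treatment of closed orbits by
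Gutt and Kang~\cite{GK}. For closed orbits on prequantization bundles,
see \cite{GGM}.

\subsection{Main results}

We call $L$ \emph{positively monotone} if $\omega$ is a positive
multiple of the Maslov class on $\pi_2(B,L)$, and we write $N_L$ for its
minimal Maslov number. If $2\le N_L<\infty$, then $L$ is \emph{wide}
over $\F$ when its quantum homology is isomorphic to
$H_*(L;\F)\otimes\F[t,t^{-1}]$ with $|t|=-N_L$; see \cite{BC}.
In that case
\begin{equation}\label{eq:wide}
 \dim\QH_j(L)=\sum_{i\equiv j\ (\mathrm{mod}\ N_L)}b_i(L).
\end{equation}

A \emph{chord} is a Reeb trajectory $x:[0,T]\to Y$, $T>0$, with both
ends on $\Lambda$. It is \emph{relatively contractible} if it is
homotopic with fixed ends to a path in $\Lambda$. Let $\cC$ be the set
of these chords. The $\pm1$ eigenspaces of $D\rho|_\xi$ serve as
boundary conditions for two Maslov indices $\mu_{\pm I}(x)$ of
$x\in\cC$, recalled in Section~\ref{subsec:indices}.
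The following assumptions are in force throughout.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item We have $n\ge2$ and $\Lambda\ne\varnothing$. The real locus $L$ is
connected, positively monotone and wide over $\F$, and $N_L<\infty$.
\item The function $f$ is invariant under both $\rho$ and $\delta$.
\item Each prime brake orbit that carries a chord of $\cC$ is
\emph{strongly nondegenerate}: no eigenvalue of its linearized return
map on $\xi$ is a root of unity.
\end{enumerate}

\begin{theorem}[P.~Liu and Xie]\label{thm:main}
Assume \textup{(A1)--(A3)} and $N_L>n$. If each $x\in\cC$ has
\begin{equation}\label{eq:strong}
 \mu_I(x),\ \mu_{-I}(x)\ge\frac n2+1
 \quad\text{or}\quad
 \mu_I(x),\ \mu_{-I}(x)\le-\frac n2-1,
\end{equation}
then the number of geometrically distinct brake orbits of $\alpha$ is
at least $b(L)$.
\end{theorem}

The same lemmas give a companion result under a weaker index bound.
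For $N_L=n\ge3$ it is \cite[Theorem~1.2]{LX}; on the case $N_L=n=2$ of
that theorem, see Remark~\ref{rem:two}.
Let $x^m$ be the continuation of $x$ to $[0,mT]$, and let
$\widehat\mu(x)=\lim_m\mu_I(x^m)/m$ be the \emph{mean index}.

\begin{theorem}\label{thm:weak}
Assume \textup{(A1)--(A3)} and $N_L\ge\max\{n,3\}$.
If each $x\in\cC$ has
\begin{equation}\label{eq:weak}
 \mu_I(x),\ \mu_{-I}(x)\ge\frac n2
 \quad\text{or}\quad
 \mu_I(x),\ \mu_{-I}(x)\le-\frac n2,
\end{equation}
then the number of geometrically distinct brake orbits of $\alpha$ is
at least $b(L)-1$. It is at least $b(L)$ if moreover
$|\widehat\mu(x)|>N_L(b(L)-1)/b(L)$ for all $x\in\cC$.
\end{theorem}

\subsection{Outline of the proofs}

A brake orbit meets $\Lambda$ in at most two points. To prove
Theorem~\ref{thm:main} it is therefore enough to find $2b(L)$ chords
with different initial points. Floer homology supplies $2b(L)$ chords
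with $|\mu_I|$ within $n/2$ of any given positive multiple $K$ of
$N_L$. We choose $K$ so that no two of them start at the same point.
This plan is the one in \cite{LX}, and it descends from
\cite{LoZ,LZa,GK,KKK}. We simplify each of its three parts.

The main change is in the choice of $K$. In \cite{LX} it comes from the
common index jump theorem of \cite{LZa}, which rests on an
$\omega$-index theory for Lagrangian boundary conditions and on Long's
splitting numbers. That theorem is combined there with a monotonicity
theorem from \cite{KKK}, a Conley--Zehnder estimate, and an auxiliary
path that makes $K$ divisible by $N_L$. We use none of these.
By nondegeneracy, the linearized flow along a whole chord has a single
generating function $F(u,v)=A(u)+C(u,v)+D(v)$, and the mirror image of
the chord has generating function $F(v,u)$. So the index of $x^m$ is
given by the signature of a block tridiagonal form with $2$-periodic
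coefficients. For odd $m$ the sine transform splits this form into the
forms $A+\cos(\pi j/m)\,C+D$. The resulting formula and Dirichlet's
approximation theorem produce $K$, for indices of either sign and with
any prescribed divisor.

Second, for Theorem~\ref{thm:main} we use Floer homology only in
degrees above $n$, and only through the fact that a bound on dimension
survives direct and inverse limits. This removes the local Floer
homology, the confinement of Floer strips and the action estimates of
\cite[Sections~2.4 and~3.3]{LX}.
Third, we count points of $\Lambda$, much as half-period chords are
counted in the star-shaped case in \cite[Remark~1.4]{LX}.
Closed orbits in $Y/\langle\delta\rangle$, their lifts and their
nondegeneracy then never have to be discussed.

We use two results from symplectic topology without proof: the basic
properties of the Robbin--Salamon index \cite{RS}, and the isomorphism
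$\RFH\cong\QH$ from the preprint of Bae, Kang and S.~Kim~\cite{BKK}.
The latter involves neither an involution nor iteration, and it is
quoted in the same form in \cite{LX}. No result of \cite{LX} enters the
proof of either theorem.

The index identities derived below are known, and what we add is the
short route through them. Lemma~\ref{lem:discrete} is a classical
discrete form of the Morse index theorem; compare \cite{Dui,RS,BL,Pit}.
Proposition~\ref{prop:iteration}(i) is the inequality behind
\cite[Theorem~4.6]{KKK}. Proposition~\ref{prop:iteration}(ii) and
Lemma~\ref{lem:gap} are nondegenerate forms of
\cite[Theorems~1.3--1.5]{LZa}, and the use of simultaneous
approximation follows \cite{LoZ,GGM}. Splitting an iterated index form
into Fourier modes is Bott's idea \cite{Bott}. It is applied to
generating functions in \cite{BT,Maz} and to dihedral symmetry in
\cite{HPY}, and \cite{FvK} has a related computation with Chebyshev
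polynomials.

\section{Preliminaries}

\subsection{Reeb chords}

Let $Z\subset\Lambda$ be the set of initial points of the chords in
$\cC$.

\begin{lemma}\label{lem:chords}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are at least $|Z|/2$ geometrically distinct brake orbits.
\item For $y\in Z$, the chords of $\cC$ starting at $y$ are the iterates
$x_y^m$, $m\ge1$, of one chord $x_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in Z$ and $\gamma(t)=\phi^t(y)$. Since $\rho$ reverses the flow,
\begin{equation}\label{eq:reflection}
 \gamma(2r-t)=\rho\gamma(t)\qquad\text{whenever }\gamma(r)\in\Lambda.
\end{equation}
Taking $t=0$ gives $\gamma(2r)=\gamma(0)$. So $\gamma$ is a brake orbit,
and it can visit $\Lambda$ only at multiples of half its least period.
It thus contains at most two points of $Z$, which proves (i).

Call $r,t\in\gamma^{-1}(\Lambda)$ equivalent if the arc of $\gamma$
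between them is homotopic with fixed ends to a path in $\Lambda$.
Applying $\rho$ to such a homotopy and using \eqref{eq:reflection}, we
see that $r$ is then also equivalent to $2r-t$. Hence the class of $0$
is a closed discrete subset of $\R$, different from $\{0\}$ and
symmetric about each of its points. Such a set is $T\Z$ for some $T>0$,
and (ii) holds with $x_y=\gamma|_{[0,T]}$.
\end{proof}

\subsection{Indices of Reeb chords}\label{subsec:indices}

On $\R^{2n}$ with the form $\sum dq_i\wedge dp_i$, put
\[
 I(q,p)=(q,-p),\qquad L_0=\{p=0\},\qquad L_1=\{q=0\}.
\]
The Lagrangians transverse to $L_0$ are the graphs
$\Gamma_S=\{q=Sp\}$ of symmetric matrices $S$.
The Robbin--Salamon index $\mu_{\RS}(\ell,\ell')\in\frac12\Z$ of two
Lagrangian paths has the following properties
\cite[Sections~2 and~3]{RS}, where $\sign$ is the signature.
\begin{enumerate}[label=\textup{(\alph*)}]
\item It is antisymmetric, invariant under homotopy with fixed ends,
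additive under concatenation, and zero if the two paths stay transverse.
\item It is unchanged if a path of symplectic maps is applied to both
arguments, and it changes sign if $I$ is applied to both.
\item $\mu_{\RS}(\Gamma_{S(t)},L_1)=\frac12\sign S(0)-\frac12\sign S(1)$
for a path $S(t)$, $0\le t\le1$.
\end{enumerate}

Let $G$ be the universal covering group of $\operatorname{Sp}(2n)$.
An element $g$ is the class of a path $g(t)$ starting at $\Id$, and it
acts on $\R^{2n}$ through the end of this path. Set
\[
 \mu_I(g)=\mu_{\RS}(g(t)L_0,L_0),\qquad
 \mu_{-I}(g)=\mu_{\RS}(g(t)L_1,L_1),\qquad g^*=Ig^{-1}I.
\]
By (a) and (b), $\mu_I(g^{-1})=-\mu_I(g)$ and $\mu_I(g^*)=\mu_I(g)$.

A \emph{capping} of a chord $x:[0,T]\to Y$ in $\cC$ is a homotopy with
fixed ends from $x$ to a path in $\Lambda$. Trivialize $(\xi,d\alpha)$
over a capping so that $D\rho$ becomes $I$ along the path in $\Lambda$.
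This gives frames $\Psi_t:\xi_{x(t)}\to\R^{2n}$ and a path
$\Phi(t)=\Psi_t\,D\phi^t\,\Psi_0^{-1}$, with class $P\in G$.
By definition,
\[
 \mu_{\pm I}(x)=\mu_{\pm I}(P).
\]
The choices do not matter. Indeed, a disk in $Y$ with boundary on
$\Lambda$ projects to a disk of area zero, by Stokes' theorem. By
monotonicity its Maslov index is zero with respect to $T\Lambda$, and
hence also with respect to the complementary eigenbundle of $D\rho$.
The chord is \emph{nondegenerate} if $PL_0\cap L_0=0$.

\begin{lemma}\label{lem:product}
Let $x\in\cC$, and let $P_m=\cdots P\,P^*P$ be the alternating product
with $m\ge1$ factors. Then $\mu_I(x^m)=\mu_I(P_m)$, and
$P_mL_i\cap L_j=0$ for all $i,j\in\{0,1\}$.
In particular, $x$ is nondegenerate.
\end{lemma}

\begin{proof}
By \eqref{eq:reflection}, $x^m$ runs alternately through $x$ and its
mirror image $t\mapsto\rho x(T-t)$. Cap the mirror image by applying
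$\rho$ to the capping of $x$, and transport the trivialization by $D\rho$
and $I$. The resulting frames $I\Psi_{T-t}D\rho$ agree with those of $x$
at both ends. In these frames the linearized flow is
$I\Phi(T-t)\Phi(T)^{-1}I$, which represents $P^*$.
Concatenating the cappings gives the first claim. It also shows that
$P^*P$ is the linearized return map of the closed orbit $x^2$, so by
(A3) none of its eigenvalues is a root of unity.

If $v\in L_i$ and $P_mv\in L_j$, then
\[
 (P^*P)^mv=P_m^*P_mv=IP_m^{-1}IP_mv=\pm v,
\]
and hence $v=0$.
\end{proof}

\subsection{Rabinowitz Floer homology and quantum homology}
\label{subsec:rfh}

Let $\bar Y$ be a prequantization bundle over a closed connected
symplectic $2n$-manifold, and let $L$ be a closed connected positively
monotone Lagrangian in the base with $N_L\ge3$.
Let $\bar\Lambda\subset\bar Y$ be a Legendrian that projects
diffeomorphically onto $L$. Take any contact form for the contact
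structure of $\bar Y$ such that the relatively contractible chords of
$\bar\Lambda$ are nondegenerate. Nondegeneracy and the index $\mu_I$
involve only $T\bar\Lambda$, so they make sense without an involution.

Rabinowitz Floer homology over $\F$ is defined in \cite{BKK} by
\begin{equation}\label{eq:limits}
 \RFH_j(\bar\Lambda)=\varinjlim_{b\to\infty}\
 \varprojlim_{a\to-\infty}\ \varinjlim_{H}\ H_j\bigl(\CF^{(a,b)}(H)\bigr).
\end{equation}
Here $(a,b)$ is an action window and $H$ runs through a cofinal family
of $\vee$-shaped Hamiltonians. Each complex $\CF^{(a,b)}(H)$ has a basis
that is a subset of the following list of \emph{generators}; see
\cite[Sections~3.3, 3.4 and Appendix~A]{BKK}.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Each relatively contractible chord $x$ of $\bar\Lambda$, in degree
$n/2+\mu_I(x)$.
\item Each such chord run backwards, in degree $n/2-\mu_I(x)$.
\item The critical points of a Morse function on $\bar\Lambda$, in
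degrees $0,\ldots,n$.
\end{enumerate}

\begin{theorem}[Bae, Kang and Kim]\label{thm:BKK}
In this situation, $\RFH_j(\bar\Lambda)\cong\QH_j(L)$ for all $j\in\Z$.
\end{theorem}

This is \cite[Theorem~1.1]{BKK} for covering degree one and
coefficients in $\F$, together with the independence of the contact
form stated after that theorem.

\section{Auxiliary results}

\subsection{Counting chords}

\begin{lemma}\label{lem:count}
For each integer $j>n$, at least $2\dim\QH_j(L)$ chords $x\in\cC$
satisfy $n/2+|\mu_I(x)|=j$, provided that $N_L\ge3$.
\end{lemma}

\begin{proof}
The quotient $\bar Y=Y/\langle\delta\rangle$ is a prequantization bundle
over $(B,2\omega)$, and $\bar\Lambda=\Lambda/\langle\delta\rangle$
projects diffeomorphically onto $L$. Doubling $\omega$ affects neither
monotonicity, nor $N_L$, nor $\QH_*(L)$. By (A2), $\alpha$ descends to
$\bar Y$. Since $\Lambda$ is the full preimage of $\bar\Lambda$, chords
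and cappings both lift and project. So $\cC$ maps two-to-one onto the
set of relatively contractible chords of $\bar\Lambda$, preserving the
linearized flow. The latter chords are therefore nondegenerate by
Lemma~\ref{lem:product}, and Theorem~\ref{thm:BKK} applies.

Let $2c$ be the number of chords in the statement; we may assume that it
is finite. As $j>n$, exactly $c$ generators have degree $j$. Hence
$\dim H_j(\CF^{(a,b)}(H))\le c$ for all terms of \eqref{eq:limits}.
This bound passes to direct and inverse limits, because finitely many
independent vectors in such a limit give independent vectors at some
stage. Thus $\dim\QH_j(L)\le c$.
\end{proof}

\subsection{Generating functions}

Call $g\in G$ \emph{free} if $gL_0\cap L_0=0$. Then $(p,p')$ are
coordinates on the graph $\{(q',p')=g(q,p)\}$, and the form
$q'\,dp'-q\,dp$ is closed on this graph. So there is a quadratic form
$F(p,p')$, the \emph{generating function} of $g$, such that
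\begin{equation}\label{eq:generating}
 g(q,p)=(q',p')\quad\Longleftrightarrow\quad
 q=-\partial_pF,\quad q'=\partial_{p'}F.
\end{equation}
The equation $g^*(q,p)=(q',p')$ means $g(q',-p')=(q,-p)$. Hence $g^*$ is
free, with generating function $(p,p')\mapsto F(p',p)$.

\begin{lemma}\label{lem:discrete}
Let $g_1,\ldots,g_m\in G$ be free, with generating functions
$F_1,\ldots,F_m$, and suppose that all products $g_k\cdots g_1$ are free.
Then the quadratic form
\[
 Q_m(p_1,\ldots,p_{m-1})=\sum_{k=1}^mF_k(p_{k-1},p_k),\qquad p_0=p_m=0,
\]
is nondegenerate, and
$\mu_I(g_m\cdots g_1)=\sum_k\mu_I(g_k)-\frac12\sign Q_m$.
\end{lemma}

\begin{proof}
We first check Leray's composition formula: if $gL_0=\Gamma_S$ and
$h^{-1}L_0=\Gamma_{S'}$, then
\begin{equation}\label{eq:leray}
 \mu_I(hg)=\mu_I(h)+\mu_I(g)-\tfrac12\sign(S-S').
\end{equation}
Let $\ell$ be the path $g(t)L_0$ followed by the constant path
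$\Gamma_S$. Let $\ell'$ be $h(t)^{-1}L_0$ followed by the segment
$\Gamma_{(1-t)S'+tS}$. By (b) and (c),
\[
 \mu_{\RS}(\ell,\ell')
 =\mu_I(hg)+\mu_{\RS}(\Gamma_{(1-t)(S-S')},L_1)
 =\mu_I(hg)+\tfrac12\sign(S-S').
\]
Both paths run from $L_0$ to $\Gamma_S$. Moving the two arguments one
after the other gives
\[
 \mu_{\RS}(\ell,\ell')=\mu_{\RS}(\ell,L_0)+\mu_{\RS}(\Gamma_S,\ell'),
 \qquad
 \mu_{\RS}(\ell',\ell')=\mu_{\RS}(\ell',L_0)+\mu_{\RS}(\Gamma_S,\ell').
\]
Here $\mu_{\RS}(\ell',\ell')=0$, and the segment is transverse to $L_0$.
Subtracting yields $\mu_{\RS}(\ell,\ell')=\mu_I(g)+\mu_I(h)$, which
proves \eqref{eq:leray}.

Now fix $k$ and write $g_k\cdots g_1L_0=\Gamma_S$. For given $p_k$,
regard $\sum_{i\le k}F_i(p_{i-1},p_i)$ as a function of
$p_1,\ldots,p_{k-1}$. By \eqref{eq:generating}, its critical points
correspond to the sequences $(q_i,p_i)=g_i\cdots g_1(q_0,0)$ with the
given $p_k$. There is exactly one, so $Q_k$ is nondegenerate.
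The critical value has gradient $q_k=Sp_k$, so it equals
$\frac12\langle Sp_k,p_k\rangle$. If $k<m$ and
$g_{k+1}^{-1}L_0=\Gamma_{S'}$, then
$F_{k+1}(p_k,0)=-\frac12\langle S'p_k,p_k\rangle$.
Completing the square gives
\[
 \sign Q_{k+1}=\sign Q_k+\sign(S-S'),
\]
and the lemma follows from \eqref{eq:leray} by induction.
\end{proof}

\subsection{Index iteration}

\begin{proposition}\label{prop:iteration}
Let $x\in\cC$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $m\ge1$ we have
$|\mu_I(x^{m+1})-\mu_I(x^m)-\mu_I(x)|\le n/2$.
\item There are integers $w,e_1,\ldots,e_r$ with sum
$\mu_I(x)+\mu_{-I}(x)$, and numbers
$\theta_1,\ldots,\theta_r\in(0,\frac12)$, such that
\begin{equation}\label{eq:floor}
 \mu_I(x^m)=\mu_I(x)+\frac{m-1}2\,w+\sum_{i=1}^re_i\lfloor m\theta_i\rfloor
 \qquad\text{for odd }m.
\end{equation}
\item If $\varepsilon\in\{\pm1\}$ and
$\varepsilon\mu_I(x),\ \varepsilon\mu_{-I}(x)\ge n/2$, then
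$\varepsilon\mu_I(x^m)=|\mu_I(x^m)|$ is nondecreasing in $m$, and
$\varepsilon\widehat\mu(x)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:product}, all $P_m$ are free. Since
$\mu_I(P^*)=\mu_I(P)$, part (i) follows from \eqref{eq:leray}.

Write the generating function of $P$ as $F(u,v)=A(u)+C(u,v)+D(v)$, with
$A,D$ quadratic and $C$ bilinear, and put
\[
 F^\theta(u,v)=A(u)+\cos(\pi\theta)\,C(u,v)+D(v),\qquad
 \beta(\theta)=2\mu_I(x)-\tfrac12\sign F^\theta.
\]
We apply Lemma~\ref{lem:discrete} twice.

First let $J\in G$ be a lift of $(q,p)\mapsto(-p,q)$, which exchanges
$L_0$ and $L_1$. The generating functions of $J^{\pm1}$ are
$\mp\langle p,p'\rangle$, and $PJ$ and $J^{-1}PJ$ are free by
Lemma~\ref{lem:product}. For the three factors $J,P,J^{-1}$ we have
$Q_3=F$. Hence $F^0=F$ is nondegenerate, and
$\mu_{-I}(x)=\mu_I(J^{-1}PJ)=\mu_I(x)-\frac12\sign F$. In other words,
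\begin{equation}\label{eq:beta0}
 \beta(0)=\mu_I(x)+\mu_{-I}(x).
\end{equation}

Next take the $m$ factors of $P_m$. We get
$\mu_I(x^m)=m\mu_I(x)-\frac12\sign Q_m$, where $Q_m$ is the
nondegenerate form
\[
 Q_m=\sum_{\substack{0<k<m\\k\text{ even}}}
      \bigl(2A(p_k)+C(p_k,p_{k-1}+p_{k+1})\bigr)
    +\sum_{\substack{0<k<m\\k\text{ odd}}}2D(p_k),
 \qquad p_0=p_m=0.
\]
Let $m$ be odd, and substitute
\[
 p_k=\sum_{0<j<m/2}\sin\frac{\pi jk}m\;u_j\quad(k\text{ even}),\qquad
 p_k=\sum_{0<j<m/2}\sin\frac{\pi jk}m\;v_j\quad(k\text{ odd}).
\]
For $0<j,j'<m/2$, the sum of $\sin(\pi jk/m)\sin(\pi j'k/m)$ over the
even $k\in(0,m)$ is $m/4$ if $j=j'$ and $0$ otherwise, by orthogonality
of the characters of $\Z/m$. Replacing $k$ by $m-k$ gives the same for
odd $k$. So the substitution is invertible, and the identity
$\sin(k-1)t+\sin(k+1)t=2\cos t\,\sin kt$ shows that
\[
 Q_m=\frac m2\sum_{0<j<m/2}F^{j/m}(u_j,v_j).
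\]
Thus each of these forms $F^{j/m}$ is nondegenerate, and
\begin{equation}\label{eq:bott}
 \mu_I(x^m)=\mu_I(x)+\sum_{0<j<m/2}\beta(j/m).
\end{equation}

The determinant of $F^\theta$ is a polynomial in $\cos\pi\theta$, and it
is nonzero at $\theta=0$. It therefore has finitely many zeros
$\theta_1,\ldots,\theta_r$ in $(0,\frac12)$. On the rest of
$[0,\frac12)$ the function $\beta$ is locally constant and
integer-valued, so there
\[
 \beta(\theta)=w+\sum_{i:\,\theta_i>\theta}e_i
\]
for some integers $w,e_i$. None of the points $j/m$ in \eqref{eq:bott}
equals $\theta_i$, so exactly $\lfloor m\theta_i\rfloor$ of them lie
below $\theta_i$. Now (ii) follows from \eqref{eq:beta0} and
\eqref{eq:bott}.

By (i) and (ii) the mean index exists, and
\begin{equation}\label{eq:mean}
 \widehat\mu(x)=\frac w2+\sum_ie_i\theta_i=\int_0^{1/2}\beta(\theta)\,d\theta.
\end{equation}
In (iii), the first claim follows from (i). For the second,
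$\varepsilon\beta\ge0$ everywhere because $|\sign F^\theta|\le2n$, and
$\varepsilon\beta\ge n$ near $0$ by \eqref{eq:beta0}.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $X\subset\cC$ be a finite set of chords satisfying \eqref{eq:weak},
and let $N$ be a positive integer. There are a positive multiple $K$ of
$N$ and integers $k_x\ge1$ such that, for all $x\in X$,
\[
 |\mu_I(x^m)|\le K-|\mu_{-I}(x)|\quad(m<2k_x),\qquad
 |\mu_I(x^m)|\ge K+|\mu_I(x)|\quad(m>2k_x).
\]
\end{lemma}

\begin{proof}
Each $x\in X$ has data $\varepsilon,w,e_i,\theta_i$ as in
Proposition~\ref{prop:iteration}. Apply Dirichlet's theorem on
simultaneous approximation to all the numbers $N/(2|\widehat\mu(x)|)$
and $N\theta_i/|\widehat\mu(x)|$ at once. It gives a sequence of
multiples $K\to\infty$ of $N$ along which, for each $x\in X$,
\[
 \frac K{2|\widehat\mu(x)|}=k+o(1),\qquad
 \frac{K\theta_i}{|\widehat\mu(x)|}=l_i+o(1),
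\]
with integers $k$ and $l_i$ depending on $K$ and $x$.
Then $2k\theta_i=l_i+o(1)$. Since $0<\theta_i<1$, for large $K$ we have
\[
 \lfloor(2k+1)\theta_i\rfloor=l_i,\qquad
 \lfloor(2k-1)\theta_i\rfloor=l_i-1.
\]
By \eqref{eq:mean}, the integer $kw+\sum e_il_i$ is
$2k\widehat\mu(x)+o(1)=\varepsilon K+o(1)$, so it equals $\varepsilon K$
for large $K$. Proposition~\ref{prop:iteration}(ii) now reads
\[
 \mu_I(x^{2k+1})=\varepsilon K+\mu_I(x),\qquad
 \mu_I(x^{2k-1})=\varepsilon K-\mu_{-I}(x).
\]
Put $k_x=k$ and use the monotonicity in
Proposition~\ref{prop:iteration}(iii).
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref*{thm:main}}

By Lemma~\ref{lem:chords}(i) it is enough to show that $|Z|\ge2b(L)$, so
we may assume that $Z$ is finite. Apply Lemma~\ref{lem:gap} to
$X=\{x_y:y\in Z\}$ and $N=N_L$, and consider the chords $x\in\cC$ with
\[
 K-\frac n2\le|\mu_I(x)|\le K+\frac n2.
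\]
By \eqref{eq:strong} and the choice of $K$, at most one iterate of each
$x_y$ is among them. Hence their number is at most $|Z|$, by
Lemma~\ref{lem:chords}(ii). On the other hand, $K\ge N_L>n\ge2$, so by
Lemma~\ref{lem:count} and \eqref{eq:wide} their number is at least
\[
 2\sum_{j=0}^n\dim\QH_{K+j}(L)\ge2\sum_{j=0}^nb_j(L)=2b(L).
\]
Thus $|Z|\ge2b(L)$.\qed

\subsection{Proof of Theorem~\ref*{thm:weak}}\label{subsec:weak}

The parity and density arguments here are those of
\cite[Section~4.1]{LX}. They need three more standard features of the
construction in Section~\ref{subsec:rfh}; see
\cite[Sections~3.3 and~3.4]{BKK} and \cite[Section~8.3]{CO}.
For a fixed window with ends outside the action spectrum, the limit over
$H$ is computed by one complex, whose basis consists of all generators
with action in the window. Enlarging the window at one end gives a long
exact sequence, whose third term is computed by the added generators.
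Finally, the part of the differential $\partial$ that joins critical
points to critical points is the Morse differential.

Again we may assume that $Z$ is finite. Put $s=|Z|/2$, and let $X$
consist of the chords $x_y$, for one point $y$ in each of the $s$ orbits
of $\delta$ on $Z$. The chords among the generators for
$\bar\Lambda=\Lambda/\langle\delta\rangle$ then have degrees
\[
 d_x(m)=\frac n2+|\mu_I(x^m)|\ge n
 \quad\text{and}\quad n-d_x(m)\le0\qquad(x\in X,\ m\ge1).
\]
Since $d_x(m)/m\to|\widehat\mu(x)|>0$, each degree contains finitely
many generators. As $L$ is connected, we can choose the Morse function
to have a single critical point of degree $n$.

Lemma~\ref{lem:gap} with $N=2N_L$ gives $K$ and $k_x$ such that
$d_x(m)\le K$ for $m<2k_x$ and $d_x(m)\ge K+n$ for $m>2k_x$.
Let $E$ be the complex of a window that contains all generators of
degrees $n-2,\ldots,K+n$. By the exact sequences and
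Theorem~\ref{thm:BKK},
\[
 H_j(E)\cong\QH_j(L)\qquad(n-1\le j\le K+n-1).
\]

We claim that $\partial E_n=0$. The space $E_{n-1}$ is spanned by
critical points, so its cycles are Morse cycles. The Morse cycles of
degree $n-1$ form a space of dimension $b_{n-1}(L)$, because the only
critical point of degree $n$ has zero Morse differential.
Since $\dim H_{n-1}(E)\ge b_{n-1}(L)$, no nonzero cycle in $E_{n-1}$ is
a boundary. This proves the claim.

Suppose that $s\le b(L)-2$. In degrees $K+1,\ldots,K+n-1$ the homology
has total dimension at least $b(L)-2$, and the only possible generators
come from the $s$ chords $x^{2k_x}$. So all the degrees $d_x(2k_x)$ lie
in this range, and $\partial E_{K+n}=0$. Therefore the complex
\[
 0\to E_{K+n-1}\to\cdots\to E_n\to0
\]
has odd total dimension $1+\sum_{x\in X}2k_x$. By \eqref{eq:wide} its
homology has total dimension $Kb(L)/N_L$, which is even.
This is impossible, so $s\ge b(L)-1$.

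Finally, sum Lemma~\ref{lem:count} over $n<j\le R$, divide by $2R$ and
let $R\to\infty$. This gives
\[
 \frac{b(L)}{N_L}\le\sum_{x\in X}\frac1{|\widehat\mu(x)|}.
\]
The assumption on the mean indices then forces $s>b(L)-1$.
Both assertions now follow from Lemma~\ref{lem:chords}(i).\qed

\begin{remark}\label{rem:two}
The inequality $N_L\ge3$ was used only through Section~\ref{subsec:rfh}.
The proof above therefore also covers $N_L=n=2$ whenever $\RFH$ is
defined and isomorphic to $\QH$. By \cite[Proposition~1.14]{BKK}, this
is so if $\bar Y$ and $\bar\Lambda$ have exact fillings that are
topologically simple in the sense of that paper.
The filling hypothesis in \cite[Theorem~1.2]{LX} is slightly weaker,
since it does not ask $\pi_1(\bar Y)$ to inject into the fundamental
group of the filling. In that generality the isomorphism is
\cite[Lemma~3.3]{LX}, for which we offer no new proof.
This case does not arise in Theorem~\ref{thm:main}.
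\end{remark}

\begingroup
\small
\begin{thebibliography}{GGM18}

\bibitem[BKK26]{BKK}
H.~Bae, J.~Kang, and S.~Kim,
\emph{Rabinowitz Floer homology for Legendrian submanifolds in
prequantization bundles}, preprint, 2026, arXiv:2606.31674.

\bibitem[BaL08]{BL}
J.~Barge and J.~Lannes,
\emph{Suites de Sturm, indice de Maslov et p\'eriodicit\'e de Bott},
Progress in Mathematics, vol.~267, Birkh\"auser, Basel, 2008.

\bibitem[BiC09]{BC}
P.~Biran and O.~Cornea,
\emph{Rigidity and uniruling for Lagrangian submanifolds},
Geom. Topol. \textbf{13} (2009), 2881--2989.

\bibitem[BoT10]{BT}
S.~Bolotin and D.~Treschev,
\emph{Hill's formula}, Russian Math. Surveys \textbf{65} (2010),
191--257.

\bibitem[Bot56]{Bott}
R.~Bott,
\emph{On the iteration of closed geodesics and the Sturm intersection
theory}, Comm. Pure Appl. Math. \textbf{9} (1956), 171--206.

\bibitem[CiO18]{CO}
K.~Cieliebak and A.~Oancea,
\emph{Symplectic homology and the Eilenberg--Steenrod axioms},
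Algebr. Geom. Topol. \textbf{18} (2018), 1953--2130.

\bibitem[Dui76]{Dui}
J.~J.~Duistermaat,
\emph{On the Morse index in variational calculus},
Adv. Math. \textbf{21} (1976), 173--195.

\bibitem[FvK14]{FvK}
U.~Frauenfelder and O.~van Koert,
\emph{The H\"ormander index of symmetric periodic orbits},
Geom. Dedicata \textbf{168} (2014), 197--205.

\bibitem[GGM18]{GGM}
V.~L.~Ginzburg, B.~Z.~G\"urel, and L.~Macarini,
\emph{Multiplicity of closed Reeb orbits on prequantization bundles},
Israel J. Math. \textbf{228} (2018), 407--453.

\bibitem[GuK16]{GK}
J.~Gutt and J.~Kang,
\emph{On the minimal number of periodic orbits on some hypersurfaces in
$\R^{2n}$}, Ann. Inst. Fourier \textbf{66} (2016), 2485--2505.

\bibitem[HPY17]{HPY}
X.~Hu, A.~Portaluri, and R.~Yang,
\emph{A dihedral Bott-type iteration formula and stability of symmetric
periodic orbits}, 2017, arXiv:1705.09173.

\bibitem[KKK22]{KKK}
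J.~Kim, S.~Kim, and M.~Kwon,
\emph{Equivariant wrapped Floer homology and symmetric periodic Reeb
orbits}, Ergodic Theory Dynam. Systems \textbf{42} (2022), 1708--1763.

\bibitem[LiZ14a]{LZa}
C.~Liu and D.~Zhang,
\emph{Iteration theory of $L$-index and multiplicity of brake orbits},
J. Differential Equations \textbf{257} (2014), 1194--1245.

\bibitem[LiZ14b]{LZb}
C.~Liu and D.~Zhang,
\emph{Seifert conjecture in the even convex case},
Comm. Pure Appl. Math. \textbf{67} (2014), 1563--1604.

\bibitem[LiX26]{LX}
P.~Liu and D.~Xie,
\emph{Multiplicity of brake Reeb orbits on real prequantization bundles},
preprint, 2026, arXiv:2610.29917.

\bibitem[LZZ06]{LZZ}
Y.~Long, D.~Zhang, and C.~Zhu,
\emph{Multiple brake orbits in bounded convex symmetric domains},
Adv. Math. \textbf{203} (2006), 568--635.

\bibitem[LoZ02]{LoZ}
Y.~Long and C.~Zhu,
\emph{Closed characteristics on compact convex hypersurfaces in
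$\R^{2n}$}, Ann. of Math. (2) \textbf{155} (2002), 317--368.

\bibitem[Maz15]{Maz}
M.~Mazzucchelli,
\emph{The Morse index of Chaperon's generating families}, 2015,
arXiv:1507.08344.

\bibitem[Pit25]{Pit}
W.~Pitsch,
\emph{Some remarks on the Maslov index},
Publ. Mat. \textbf{69} (2025), 267--297.

\bibitem[Rab87]{Rab}
P.~H.~Rabinowitz,
\emph{On the existence of periodic solutions for a class of symmetric
Hamiltonian systems}, Nonlinear Anal. \textbf{11} (1987), 599--611.

\bibitem[RoS93]{RS}
J.~Robbin and D.~Salamon,
\emph{The Maslov index for paths}, Topology \textbf{32} (1993), 827--844.

\bibitem[Szu89]{Szu}
A.~Szulkin,
\emph{An index theory and existence of multiple brake orbits for
star-shaped Hamiltonian systems}, Math. Ann. \textbf{283} (1989),
241--255.

\end{thebibliography}
\endgroup
\end{document}
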